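\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Equal Values of Hypergeometric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study equations $f(x)=g(y)$ in which $f$ satisfies a differential equation of hypergeometric type. For arbitrary complex parameters, we determine all functional decompositions of $f$. We then show that two distinct proper truncations of binomial expansions, of degrees at least $2$ and not both quadratic, take equal values at only finitely many pairs of integers. This removes the irreducibility hypothesis from a theorem of Dubickas and Kreso and settles the decomposition problem left open in their work. We also prove finiteness of the rational solutions, over any number field, when $f$ is a separable non-Chebyshev polynomial of hypergeometric type of large degree and $g$ is any nonlinear polynomial outside an explicit family.
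\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be polynomials with rational coefficients. By the theorems of Siegel and Faltings, the finiteness of the set of integral or rational solutions of
\begin{equation}\label{eq:fg}
f(x)=g(y)
\end{equation}
is governed by the components of the corresponding plane curve. The study of these components goes back to Davenport, Lewis and Schinzel \cite{DLS} and to Fried \cite{Fried}. For integral solutions it led to the criterion of Bilu and Tichy \cite{BT}. To apply this criterion to a given family, one has to know which of its members are \emph{decomposable}, that is, of the form $G\circ h$ with $\deg G,\deg h\geq2$.

The classical orthogonal polynomials have been a natural test case. Stoll and Tichy \cite{ST} treated equations between two members of one Jacobi, Laguerre or Hermite family, with parameters in the range of orthogonality. Their method rests on the monotonicity of the real extrema. For other parameters the critical points leave the real line, and individual families have been handled separately; see \cite{KS} for the truncated exponential series.

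One family for which the problem has remained open is that of the truncated binomial polynomials
\[
P_{n,k}(x)=\sum_{j=0}^{k}\binom nj x^j,\qquad 1\leq k<n.
\]
Dubickas and Kreso \cite{DK} proved finiteness for the equation $P_{n,k}(x)=P_{m,l}(y)$ under the assumption that $P_{n-1,k-1}$ and $P_{m-1,l-1}$ are irreducible over $\Q$. This assumption fails when $n=k+1$ and $k$ is composite, and for $n\geq k+2$ it is the subject of a conjecture; see \cite{FKP}. They also obtained partial results on the decompositions of $P_{n,k}$. For $n\geq k+2$, Dubickas and \v Siurys \cite{DS} later excluded quadratic right factors and proved irreducibility when $k\leq6$. To our knowledge, neither the decomposition problem nor the Diophantine problem has been solved in general.

We solve both problems, as part of a study of a larger class. A nonconstant polynomial $f\in\C[x]$ is \emph{of hypergeometric type} if
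\begin{equation}\label{eq:ode}
\sigma f''+\tau f'+\lambda f=0,
\qquad \deg\sigma\leq2,\quad \deg\tau\leq1,\quad \lambda\in\C^*,
\end{equation}
for some $\sigma,\tau\in\C[x]$. This class contains the polynomials $P_{n,k}$ and the Jacobi, Laguerre, Hermite and Bessel polynomials, with no positivity condition on the parameters. We attach to Eq.~\eqref{eq:ode} the polynomial
\[
\delta=\sigma'-2\tau.
\]
We write $D_d(x,a)$ for the Dickson polynomial, defined by $D_d(z+a/z,a)=z^d+(a/z)^d$, and put $D_d=D_d(x,1)$. The structural result behind our applications is the following.

\begin{theorem}\label{thm:decomposition}
Let $f$ be a solution of Eq.~\eqref{eq:ode} of degree $d$, and suppose that $f=G\circ h$, with $r=\deg G\geq2$ and $s=\deg h\geq2$. After an affine change of $x$, a rescaling of $f$, and the replacement of $h$ by a linear polynomial in $h$, one of the following holds.
\begin{enumerate}[\upshape (i)]
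\item $h=x^2$, the polynomial $\sigma$ is even, and $\tau$ is odd.
\item $h=D_s$, $f=D_d$, and $\delta=0$.
\item $h=x^s$ and $f=x^d+cx^e$, where $c\neq0$, $0<e<d$, and $s\mid e$.
\item $h=x^a(x-1)^b$ and $f=h^r$, where $a\geq1$ and $b\geq0$.
\end{enumerate}
\end{theorem}

Together with an analysis of the critical values, this gives an unconditional result for the truncated binomial polynomials.

\begin{theorem}\label{thm:binomial}
Let $n>k\geq2$ and $m>l\geq2$ be integers.
\begin{enumerate}[\upshape (a)]
\item The polynomial $P_{n,k}$ is decomposable over $\C$ if and only if $n=k+1$ and $k\geq4$ is even.
\item If $(n,k)\neq(m,l)$ and $(k,l)\neq(2,2)$, then the equation
\[
P_{n,k}(x)=P_{m,l}(y)
\]
has only finitely many integer solutions.
\end{enumerate}
\end{theorem}

The condition $(k,l)\neq(2,2)$ is necessary: $P_{3,2}(x)=P_{4,2}(y)$ is an equation of Pell type with infinitely many integer solutions.

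Call $f$ \emph{admissible} if it is separable and satisfies an equation \eqref{eq:ode} with $\delta\neq0$. Among separable polynomials of hypergeometric type, this excludes only Chebyshev polynomials $cD_d(ax+b)$; see Lemma~\ref{lem:delta}. We shall see that an admissible $f$ is either indecomposable or of the form $f_0((x-a)^2)$ with $f_0$ indecomposable. In the first case we put $f_0=f$. In our last theorem the second polynomial is arbitrary.

\begin{theorem}\label{thm:arbitrary}
Let $K\subset\C$ be a number field, and let $f\in K[x]$ be admissible. Let $g\in K[y]$ have degree at least $2$, and assume that $g$ is not of the form $f_0\circ h$ with $h\in\C[y]$.
\begin{enumerate}[\upshape (a)]
\item If $K=\Q$ and $\deg f_0\geq15$, then Eq.~\eqref{eq:fg} has only finitely many integer solutions.
\item If $\deg f_0\geq25$, then Eq.~\eqref{eq:fg} has only finitely many solutions in $K$.
\end{enumerate}
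For $f=P_{n,k}$ with $n\geq k+2$, the bounds $15$ and $25$ can be replaced by $7$ and $9$.
\end{theorem}

Section~\ref{sec:auxiliary} contains the finiteness criteria and two bounds on repeated critical values. Theorem~\ref{thm:decomposition} is proved in Sections~\ref{sec:reduction} and~\ref{sec:proof}, and the Diophantine statements in Section~\ref{sec:equations}. In Section~\ref{sec:families} we specialize to the classical families.

\begin{remark}
The finiteness statements are ineffective. The general case of Theorem~\ref{thm:arbitrary}(b) uses M\"uller's list of monodromy groups \cite{Muller}, and hence the classification of finite simple groups. The other statements, including the bound $9$ for $P_{n,k}$, do not.
\end{remark}

\section{Auxiliary results}\label{sec:auxiliary}

A critical point of a polynomial $f$ is \emph{simple} if it is a simple root of $f'$. We denote by $\nu(f)$ the largest number of critical points at which $f$ takes the same value. The \emph{monodromy group} of $f$ is the Galois group of $f(x)-t$ over $\C(t)$. It is primitive if and only if $f$ is indecomposable.

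If $f=G\circ h$, with $h$ monic of degree $s$ and $h(0)=0$, then the top $s$ coefficients of $f$ determine $h$. Thus a right factor of given degree is unique up to composition with a linear polynomial.

Affine changes of $x$ preserve the form of Eq.~\eqref{eq:ode} and the condition $\delta\neq0$. A multiple root of a nonzero solution is a root of $\sigma$, by uniqueness for the initial value problem. Write
\[
\sigma=\sigma_2x^2+\sigma_1x+\sigma_0,\qquad \delta=\delta_1x+\delta_0.
\]
If Eq.~\eqref{eq:ode} has a solution of degree $d$, the coefficient of $x^d$ gives
\begin{equation}\label{eq:leading}
\sigma_2d^2-\tfrac12\delta_1d+\lambda=0.
\end{equation}
We also use the classical equation
\begin{equation}\label{eq:dickson}
(x^2-4)D_d''+xD_d'-d^2D_d=0.
\end{equation}
For $a\neq0$, the critical points of $D_d(x,a)$ are $2\sqrt a\cos(j\pi/d)$, $0<j<d$, and the corresponding values are $2(-1)^j(\sqrt a)^d$.

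\begin{lemma}\label{lem:delta}
Let $f$ be a solution of Eq.~\eqref{eq:ode} of degree $d$.
\begin{enumerate}[\upshape (a)]
\item If $\delta=0$, then $f=c(x-a)^d$ or $f=cD_d(ax+b)$ for some constants $a,b,c$.
\item If $d\geq6$ and $f=D_d+b$ with $b\in\C$, then $\delta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta=0$, then Eq.~\eqref{eq:leading} shows that $\sigma_2\neq0$ and that every nonzero polynomial solution has degree $d$. Such a solution is therefore unique up to a scalar. We may assume that $\sigma=x^2$ or $\sigma=x^2-4$. Then $\tau=x$ and $\lambda=-d^2$, and the solutions are $x^d$ and $D_d$, respectively. This proves (a).

For (b), let $x_0$ be a critical point with $D_d(x_0)=2\varepsilon$, where $\varepsilon=\pm1$. Eqs.~\eqref{eq:ode} and \eqref{eq:dickson} give
\[
2d^2\sigma(x_0)+\lambda(2+\varepsilon b)(x_0^2-4)=0.
\]
At least three critical points have $\varepsilon=-1$, so $2d^2\sigma=-\lambda(2-b)(x^2-4)$. A critical point with $\varepsilon=1$ now gives $b=0$. Comparing the two differential equations, we get $\tau=-\lambda x/d^2=\sigma'/2$.
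\end{proof}

\subsection{Two finiteness criteria}

We recall the part of the Bilu--Tichy theorem that we need.

\begin{theorem}[{\cite[Theorem 1.1]{BT}}]\label{thm:BT}
Let $f,g\in\Q[x]$ be nonconstant, and suppose that Eq.~\eqref{eq:fg} has infinitely many rational solutions with a bounded denominator. Then
\[
f=\varphi\circ f_1\circ\alpha,\qquad g=\varphi\circ g_1\circ\beta,
\]
where $\varphi,\alpha,\beta\in\Q[x]$, the polynomials $\alpha,\beta$ are linear, and $(f_1,g_1)$ is, up to order, one of the following pairs. Here $a,b\in\Q^*$ and $0\neq p\in\Q[x]$.
\begin{enumerate}[\upshape 1.]
\item $(x^q,\ ax^rp(x)^q)$, with $0\leq r<q$, $\gcd(r,q)=1$, and $r+\deg p>0$.
\item $(x^2,\ (ax^2+b)p(x)^2)$.
\item $(D_s(x,a^t),\ D_t(x,a^s))$, with $\gcd(s,t)=1$.
\item $(a^{-s/2}D_s(x,a),\ -b^{-t/2}D_t(x,b))$, with $\gcd(s,t)=2$.
\item $((ax^2-1)^3,\ 3x^4-4x^3)$.
\end{enumerate}
\end{theorem}

The next proposition puts standard arguments in the form used below.

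\begin{proposition}\label{prop:criteria}
Let $K\subset\C$ be a number field. Let $F\in K[x]$ be indecomposable of degree $d\geq2$, with only simple critical points. Let $g\in K[y]$ have degree $e\geq2$, and assume that $g$ is not of the form $F\circ h$ with $h\in\C[y]$.
\begin{enumerate}[\upshape (a)]
\item If $K=\Q$ and $d\geq2\nu(F)+3$, then $F(x)=g(y)$ has only finitely many rational solutions with any given bound on the denominators.
\item If $d\geq2\nu(F)+5$ and the monodromy group of $F$ contains $A_d$, then $F(x)=g(y)$ has only finitely many solutions in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (a) fails, and apply Theorem~\ref{thm:BT}. If $f_1$ were linear, then $g$ would have the form $F\circ h$. Hence $\varphi$ is linear, and both $f_1$ and $g_1$ have degree at least $2$. In particular, $q\geq2$ if the pair is of the first kind. In each of the five cases, $f_1-c$ has at most two simple roots for some $c\in\C$: take a critical value for the third and fourth kinds, and $c=0$ otherwise. However, $F-c$ has at least $d-2\nu(F)\geq3$ simple roots for every $c$. This proves (a).

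For (b), we first show that $F(x)-g(y)$ is irreducible over $\C$. Otherwise, by \cite[Proposition 2]{Fried}, there are decompositions $F=F_1\circ F_2$ and $g=g_1\circ g_2$ such that $F_1(x)-g_1(y)$ is reducible and $F_1-t$, $g_1-t$ have the same splitting field over $\C(t)$. Reducibility forces $\deg F_1>1$, so we may take $F_1=F$. Ramification over $t=\infty$ gives $\deg g_1=d$.

Since $d\geq7$, every subgroup of index $d$ in $A_d$ or $S_d$ is a point stabilizer. Hence $\C(x_0)=\C(y_0)$ for some roots $x_0$ of $F-t$ and $y_0$ of $g_1-t$. Both generators have their pole at the unique pole of $t$, so $x_0$ is a linear polynomial in $y_0$. Thus $g$ has the form $F\circ h$, a contradiction.

Let $\gamma$ be the genus of the curve $F(x)=g(y)$, and consider its projection to the $y$-line, which has degree $d$. For $c\in\C$, let $\nu_c$ be the number of critical points of $F$ over $c$. Let $e_c$ be the corresponding number for $g$, counted with multiplicity in $g'$. Then
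\[
\sum_c\nu_c=d-1,\qquad \sum_c e_c=e-1.
\]
The polynomial $g-c$ has at least $e-2e_c$ simple roots, and $\nu_c$ ramification points lie over each of them. There are $\gcd(d,e)$ points over $y=\infty$. The Riemann--Hurwitz formula gives
\begin{align*}
2\gamma-2&\geq-d-\gcd(d,e)+\sum_c\nu_c(e-2e_c)\\
&\geq(e-1)\bigl(d-1-2\nu(F)\bigr)-1-\gcd(d,e)\\
&\geq3e-5>0.
\end{align*}
Therefore $\gamma\geq2$, and (b) follows from Faltings' theorem \cite{Faltings}.
\end{proof}

\subsection{Critical values of admissible polynomials}

We bound $\nu(f)$ by constructing an auxiliary polynomial with zeros of high order, as in Stepanov's method. The polynomial $S_1$ below is, up to normalization, Sonin's function \cite[\S7.31]{Szego}. We eliminate $f''$ by means of Eq.~\eqref{eq:ode} and then compare zeros with degrees, a technique that Borges and Reis \cite[Section 2]{BR} apply to M\"obius symmetries of the roots.

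\begin{proposition}\label{prop:critical}
Let $f$ be admissible of degree $d\geq3$. Then all critical points of $f$ are simple, and
\[
\nu(f)\leq\frac{2d+2}{5}.
\]
\end{proposition}

\begin{proof}
Let $x_0$ be a critical point, and let $c=f(x_0)$. Since $f$ is separable, $c\neq0$, and so
\[
\sigma(x_0)f''(x_0)=-\lambda c\neq0.
\]
Thus $x_0$ is simple and $\sigma(x_0)\neq0$.

Put $u=f-c$ and $\kappa=-\lambda c$, so that $\sigma u''=\kappa-\tau u'-\lambda u$. Define
\begin{align*}
E&=\delta^2+3\delta\tau-3\sigma\delta', &
S_1&=\sigma u'^2+\lambda u^2-2\kappa u,\\
S_2&=3S_1-2\delta uu', &
S_3&=3\sigma S_2-Eu^2.
\end{align*}
Differentiating and eliminating $\sigma u''$, we obtain in turn
\begin{align}
S_1'&=\delta u'^2,\label{eq:S1}\\
3\sigma S_2'&=\delta S_2+3\lambda\delta u^2+2Euu',\label{eq:S2}\\
S_3'&=(3\sigma'+\delta)S_2+(3\lambda\delta-E')u^2.\label{eq:S3}
\end{align}
The polynomial $u$ has a double zero at $x_0$, and each $S_i$ vanishes there. By Eq.~\eqref{eq:S1}, the order of $S_1$ at $x_0$ is at least $3$, and hence so is that of $S_2$. Eq.~\eqref{eq:S2} then shows that $S_2$ has order at least $4$, and Eq.~\eqref{eq:S3} that $S_3$ has order at least $5$. This holds at every critical point over $c$. Since $\deg S_3\leq2d+2$, it remains to prove that $S_3\neq0$.

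Suppose that $S_3=0$. Multiplying Eq.~\eqref{eq:S3} by $3\sigma$ and using $3\sigma S_2=Eu^2$, we get
\[
(3\sigma'+\delta)E+3\sigma(3\lambda\delta-E')=0.
\]
As $2E=\delta(3\sigma'-\delta)-6\sigma\delta'$, this reads
\begin{equation}\label{eq:obstruction}
\delta\bigl(9\sigma'^2-\delta^2+18\lambda\sigma-9\sigma\sigma''\bigr)=9\sigma\sigma'\delta'.
\end{equation}

If $\delta$ is constant, then Eq.~\eqref{eq:leading} allows us to assume that $\sigma_2=1$ and $\lambda=-d^2$. Since $\delta\neq0$, the coefficient of $x^2$ in Eq.~\eqref{eq:obstruction} gives $\lambda=-1$, a contradiction.

Otherwise, we translate $x$ so that $\delta=\delta_1x$, with $\delta_1\neq0$. The coefficients of $x^3$, $x^2$ and $x$ in Eq.~\eqref{eq:obstruction} give
\[
\delta_1^2=18\lambda\sigma_2,\qquad
\sigma_1(2\lambda-\sigma_2)=0,\qquad
\sigma_0(\lambda-2\sigma_2)=0.
\]
Hence $\sigma_2\neq0$, and we may assume that $\sigma_2=1$. By Eq.~\eqref{eq:leading}, the pair $(\delta_1,\lambda)$ is $(3d,d^2/2)$ or $(6d,2d^2)$. In both cases $\lambda>2$, so $\sigma=x^2$. Now Eq.~\eqref{eq:ode} is an Euler equation with exponents $\{d/2,d\}$ or $\{d,2d\}$. Thus $x^2\mid f$, contrary to separability.
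\end{proof}

\subsection{The roots of $P_{n,k}$}

Comparing coefficients shows that $P=P_{n,k}$ satisfies
\begin{equation}\label{eq:first-order}
(1+x)P'-nP=-(n-k)\binom nk x^k.
\end{equation}
Since $P(0)=1$, the polynomial $P$ is separable. Applying $x\frac{d}{dx}-k$ gives
\begin{equation}\label{eq:binomial-ode}
x(1+x)P''-\bigl((n+k-1)x+k\bigr)P'+nkP=0.
\end{equation}
Here $\delta=2(n+k)x+2k+1$, so $P_{n,k}$ is admissible. For this family, Proposition~\ref{prop:critical} can be improved by using Hille's Green transform \cite[Chapter 11]{Hille} along circles.

\begin{lemma}\label{lem:roots}
Let $1\leq k<n$. Then $P_{n,k}$ has at most one real root, and any two distinct roots with the same modulus are complex conjugates.
\end{lemma}

\begin{proof}
Put $P=P_{n,k}$ and $\xi=x/(1+x)$. We have
\[
P(x)=(1+x)^k\sum_{j=0}^k\binom{n-k-1+j}{j}\xi^j,
\]
because both sides are polynomials of degree at most $k$ that agree with $(1+x)^n=(1+x)^k(1-\xi)^{-(n-k)}$ modulo $x^{k+1}$. In particular, $P(-1)\neq0$.

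The coefficients in this sum are positive, and the ratio of the coefficient of $\xi^{j-1}$ to that of $\xi^j$ is $j/(n-k-1+j)\leq k/(n-1)$. By the Enestr\"om--Kakeya theorem, every root of $P$ satisfies $|\xi|\leq k/(n-1)\leq1$. Since $\xi$ cannot be a positive real number at a root, it follows that
\begin{equation}\label{eq:location}
\re x\geq-\tfrac12
\qquad\text{and}\qquad
(n-1)\re\xi<k.
\end{equation}
The real roots thus lie in $[-1/2,0)$. By Eq.~\eqref{eq:first-order}, the derivative $P'$ is nonzero and has the same sign at all of them. Hence there is at most one.

If the second assertion fails, then $P$ has roots $\rho e^{i\theta_1}$ and $\rho e^{i\theta_2}$ with $\rho>0$ and $0\leq\theta_1<\theta_2\leq\pi$. The arc $x=\rho e^{i\theta}$, $\theta_1\leq\theta\leq\theta_2$, avoids $0$ and $-1$. With $\vartheta=x\frac d{dx}$, Eq.~\eqref{eq:binomial-ode} becomes
\[
\vartheta^2P-\bigl(k+1+(n-1)\xi\bigr)\vartheta P+nk\xi P=0.
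\]
Choose continuous branches along the arc, and set
\[
Y(\theta)=x^{-(k+1)/2}(1+x)^{-(n-1)/2}P(x).
\]
Since $\vartheta\xi=\xi(1-\xi)$ and $d/d\theta=i\vartheta$, we find that $Y''+VY=0$, where
\[
4V=(k+1)^2-2k(n+1)\xi+(n^2-1)\xi^2.
\]
The function $Y$ vanishes at both endpoints, so integration by parts gives
\begin{equation}\label{eq:green}
\int_{\theta_1}^{\theta_2}V|Y|^2\,d\theta=\int_{\theta_1}^{\theta_2}|Y'|^2\,d\theta\in\mathbb R.
\end{equation}
On the other hand,
\[
\im\xi=\frac{\im x}{|1+x|^2},\qquad
\re\xi=\frac12+\frac{\rho^2-1}{2|1+x|^2}.
\]
Thus $\im\xi>0$ in the interior of the arc, and $\re\xi$ is monotone along it. The second inequality in \eqref{eq:location} holds at the endpoints, and hence on the whole arc. Therefore,
\[
\im V=\frac{n+1}{2}\,\im\xi\,\bigl((n-1)\re\xi-k\bigr)<0
\]
for $\theta_1<\theta<\theta_2$. This contradicts Eq.~\eqref{eq:green}.
\end{proof}

\begin{corollary}\label{cor:binomial-critical}
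Let $2\leq k<n$. Then $P_{n,k}$ has at most one real critical point, and $\nu(P_{n,k})\leq2$. A value taken at two distinct critical points is real.
\end{corollary}

\begin{proof}
We have $P_{n,k}'=nP_{n-1,k-1}$. By Eq.~\eqref{eq:first-order}, critical points with the same value have the same $k$th power, and hence the same modulus. Now apply Lemma~\ref{lem:roots} to $P_{n-1,k-1}$.
\end{proof}

\section{A descent of the differential equation}\label{sec:reduction}

Unless $f$ is a perfect power, a decomposition of $f$ comes from a change of variable in the differential equation itself.

\begin{proposition}\label{prop:descent}
Let $f=G\circ h$ satisfy Eq.~\eqref{eq:ode}, with $r=\deg G\geq2$ and $s=\deg h\geq2$. Then either $f=(ah+b)^r$ for some $a,b\in\C$, or there are polynomials $\widetilde\sigma$ and $\widetilde\tau$, of degrees at most $2$ and $1$, such that
\begin{equation}\label{eq:descent}
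\sigma h'^2=\widetilde\sigma(h),\qquad
\sigma h''+\tau h'=\widetilde\tau(h).
\end{equation}
In the latter case, $\widetilde\sigma G''+\widetilde\tau G'+\lambda G=0$, and $\widetilde\delta=\widetilde\sigma'-2\widetilde\tau$ satisfies
\begin{equation}\label{eq:delta-descent}
\widetilde\delta(h)=\delta h'.
\end{equation}
\end{proposition}

\begin{proof}
Set $A=\sigma h'^2$ and $B=\sigma h''+\tau h'$. By the chain rule,
\begin{equation}\label{eq:chain}
A\,G''(h)+B\,G'(h)+\lambda G(h)=0.
\end{equation}
The ring $\C[x]$ is free over $\C[h]$ with basis $1,x,\dots,x^{s-1}$. Write
\[
A=\sum_{i=0}^{s-1}A_i(h)x^i,\qquad B=\sum_{i=0}^{s-1}B_i(h)x^i.
\]
The nonzero summands in each sum have distinct degrees. Since $\deg A\leq2s$ and $\deg B\leq s$, for $i\geq1$ the polynomial $A_i$ has degree at most $1$ and $B_i$ is constant. Moreover, Eq.~\eqref{eq:chain} gives
\[
A_iG''+B_iG'=0,\qquad 1\leq i<s.
\]
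If all these $A_i$ and $B_i$ vanish, then \eqref{eq:descent} holds. Otherwise, $G''/G'=-B_i/A_i$ for some $i$, so $G'$ has only one distinct root. After replacing $h$ by a linear polynomial in $h$, we have $f=h^r+c$. If $c=0$, we are in the first case.

Suppose that $c\neq0$. Evaluating Eq.~\eqref{eq:chain} at a root of $h$ shows that $r=2$ and that $A$ does not vanish there. Hence $\gcd(h,h')=1$, and
\begin{equation}\label{eq:square}
2A+2Bh+\lambda h^2+\lambda c=0.
\end{equation}
Differentiation gives $A'+B'h+Bh'+\lambda hh'=0$. Since $h'\mid A'$, we obtain $h'\mid B'$. As $\deg B'\leq\deg h'$, the polynomial $B'$ is a constant multiple of $h'$, and so $B\in\C[h]$. By Eq.~\eqref{eq:square}, also $A\in\C[h]$. Thus \eqref{eq:descent} holds.

The equation for $G$ now follows from Eq.~\eqref{eq:chain}. Differentiating the first identity in \eqref{eq:descent} gives $\sigma'h'+2\sigma h''=\widetilde\sigma'(h)$. Subtracting twice the second identity gives Eq.~\eqref{eq:delta-descent}.
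\end{proof}

\section{Proof of Theorem~\ref{thm:decomposition}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
If $f$ has only one distinct root, then (iv) holds with $b=0$, by uniqueness of right factors. Assume that this is not the case. Then $\sigma\neq0$, since otherwise $f'/f=-\lambda/\tau$ would have only one pole.

If $f=(ah+b)^r$, then every root of $f$ is multiple, and hence is a root of $\sigma$. Thus $ah+b$ has two distinct roots, and (iv) holds. By Proposition~\ref{prop:descent}, we may therefore assume \eqref{eq:descent}.

If $\delta=0$, then Lemma~\ref{lem:delta}(a) allows us to take $f=D_d$. Since $D_d=D_r\circ D_s$, uniqueness of right factors gives (ii).

Suppose that $\delta\neq0$. The right-hand side of Eq.~\eqref{eq:delta-descent} is nonconstant, so $\widetilde\delta$ has degree $1$, and then so does $\delta$. We may translate $x$ and replace $h$ so that $\delta$ is a multiple of $x$ and $\widetilde\delta(h)$ is a multiple of $h$. Then $xh'=sh$, and we may take $h=x^s$. By \eqref{eq:descent},
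\[
\sigma x^{2s-2}\in\C[x^s].
\]
If $s=2$, then $\sigma$ is even and $\tau=(\sigma'-\delta)/2$ is odd, which is (i). If $s\geq3$, then $\sigma$ is a multiple of $x^2$ and $\tau$ is a multiple of $x$. So Eq.~\eqref{eq:ode} is an Euler equation, and its exponents are nonzero because $\lambda\neq0$. Since $f\in\C[x^s]$ is not a monomial, (iii) holds.
\end{proof}

The following consequence justifies the definition of $f_0$ in the introduction.

\begin{corollary}\label{cor:admissible}
Let $f$ be admissible, and suppose that $f=G\circ h$ with $\deg G,\deg h\geq2$. Then $\deg h=2$ and $f=f_0((x-a)^2)$, where $f_0$ is admissible and indecomposable. Moreover, $\sigma(x+a)$ is even and $\tau(x+a)$ is odd. If $f$ has coefficients in a field $K$, then $a\in K$ and $f_0\in K[x]$.
\end{corollary}

\begin{proof}
Separability excludes cases (iii) and (iv) of Theorem~\ref{thm:decomposition}, and $\delta\neq0$ excludes case (ii). Thus (i) holds for every decomposition of $f$. A decomposition of $f_0$ would give one of $f$ with a right factor of degree at least $4$, so $f_0$ is indecomposable. It is separable because $f$ is, and it is admissible by Proposition~\ref{prop:descent}. Finally, $a$ is the mean of the roots of $f$, which gives the last assertion.
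\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}\textup{(a)}]
Suppose that $P_{n,k}$ is decomposable. By Corollary~\ref{cor:admissible}, $k\geq4$ is even. The same corollary, applied to Eq.~\eqref{eq:binomial-ode}, gives $a=-1/2$ and $(n+k-1)/2=k$. Hence $n=k+1$. Conversely, for even $k$ the polynomial $P_{k+1,k}=(1+x)^{k+1}-x^{k+1}$ is a polynomial in $(x+\frac12)^2$.
\end{proof}

\section{Diophantine equations and their solutions}\label{sec:equations}

\subsection{An arbitrary second polynomial}

We first determine the monodromy groups needed in Proposition~\ref{prop:criteria}(b).

\begin{lemma}\label{lem:monodromy}
Let $F$ be admissible and indecomposable of degree $d$. If $d\geq25$, or if $d\geq9$ and $\nu(F)\leq2$, then the monodromy group of $F$ contains $A_d$.
\end{lemma}

\begin{proof}
The group is primitive. The inertia generator at a finite critical value $c$ is a product of $\nu_c$ disjoint transpositions, where $1\leq\nu_c\leq\nu(F)$ and $\sum_c\nu_c=d-1$.

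By a classical result of Jordan, a primitive group of degree $d\geq9$ that contains a transposition or a double transposition contains $A_d$; see \cite[Section 3.3]{DM}. This settles the second case.

Let $d\geq25$. By \cite{Muller}, if the group does not contain $A_d$, then either $F$ is obtained from $x^d$ or $D_d$ by composing with linear polynomials, or $d=31$ and the group is $\operatorname{PGL}_5(2)$ acting on a projective space $\mathbb P^4(\mathbb F_2)$. Proposition~\ref{prop:critical} excludes the first two possibilities, since $\nu(D_d)=\lfloor d/2\rfloor$. An involution of $\operatorname{PGL}_5(2)$ fixes $15$ or $7$ points. In the last case, each $\nu_c$ would therefore be $8$ or $12$, and their sum could not be $30$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
By Corollary~\ref{cor:admissible}, the polynomial $f_0\in K[x]$ is admissible and indecomposable. Solutions of Eq.~\eqref{eq:fg} give solutions of $f_0(u)=g(y)$, by a map that is at most two-to-one and keeps denominators bounded. It thus suffices to apply Proposition~\ref{prop:criteria} to $f_0$.

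Put $d=\deg f_0$. By Proposition~\ref{prop:critical}, the critical points of $f_0$ are simple and $\nu(f_0)\leq\lfloor(2d+2)/5\rfloor$. The integer
\[
d-2\left\lfloor\frac{2d+2}{5}\right\rfloor
\]
is at least $3$ for $d\geq15$, and at least $5$ for $d\geq25$. Parts (a) and (b) now follow from Proposition~\ref{prop:criteria} and Lemma~\ref{lem:monodromy}.

If $f=P_{n,k}$ with $n\geq k+2$, then $f_0=f$ by Theorem~\ref{thm:binomial}(a), and $\nu(f)\leq2$ by Corollary~\ref{cor:binomial-critical}. The same argument then applies for $k\geq7$ and $k\geq9$, respectively.
\end{proof}

\subsection{Two polynomials of hypergeometric type}

Smaller degrees can be reached when $g$ also has only simple critical points. This is the case if $g=A\widetilde g+B$, with $A\neq0$ and $\widetilde g$ admissible. Thus the next result applies to the equations considered in \cite{ST}, and it allows the two polynomials to come from different families, outside the range of orthogonality.

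\begin{proposition}\label{prop:two}
Let $f\in\Q[x]$ be admissible, let $g\in\Q[x]$ have only simple critical points, and assume that $\deg f>\deg g\geq3$. If Eq.~\eqref{eq:fg} has infinitely many integer solutions, then one of the following holds.
\begin{enumerate}[\upshape (a)]
\item $f=g\circ h$ for some quadratic $h\in\Q[x]$.
\item $\deg f\leq5$, and the conclusion of Theorem~\ref{thm:BT} holds with $\varphi$ linear and a pair of the third kind.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:BT}, and note that $\deg f_1>\deg g_1\geq1$. If $\deg\varphi\geq2$, then Corollary~\ref{cor:admissible} gives $\deg f_1=2$. Hence $g_1$ is linear, and (a) holds.

If $\varphi$ is linear, then $f_1$ and $g_1$ have degree at least $3$ and only simple critical points. This excludes the first, second and fifth kinds. So $f_1$ is a multiple of a Dickson polynomial, and Lemma~\ref{lem:delta}(b) gives $\deg f\leq5$. The fourth kind would require two distinct even degrees, both at least $4$. Hence (b) holds.
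\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}\textup{(b)}]
We may assume that $k\geq l$, so that $k\geq3$. Put $f=P_{n,k}$ and $g=P_{m,l}$, and suppose that there are infinitely many integer solutions. We consider three cases.

\smallskip
(i) \emph{Suppose that $k>l\geq3$.} We apply Proposition~\ref{prop:two}. If $f=g\circ h$ with $h\in\Q[x]$ quadratic, then $n=k+1$, and $h$ is a polynomial in $(x+\frac12)^2$. All roots of $f=(1+x)^{k+1}-x^{k+1}$ lie on the line $\re x=-1/2$, on which $h$ is real. Hence all $l$ roots of $g$ are real, contrary to Lemma~\ref{lem:roots}.

Otherwise, $\varphi$ is linear and
\[
(f_1,g_1)=\bigl(D_k(x,a^l),D_l(x,a^k)\bigr),\qquad
(k,l)\in\{(4,3),(5,4),(5,3)\}.
\]
If $a^l>0$ or $a^k>0$, then $f$ or $g$ has at least two real critical points. In the remaining case, $(k,l)=(5,3)$ and $a<0$. Then $f$ takes a nonreal value at two distinct critical points. Both conclusions contradict Corollary~\ref{cor:binomial-critical}.

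\smallskip
(ii) \emph{Suppose that $k=l$.} The pairs in Theorem~\ref{thm:BT} whose members have equal degree have degree $1$ or $2$. If the degree is $2$, then $f$ and $g$ are both decomposable. This gives $n=m=k+1$, which is excluded.

If the degree is $1$, then $g(x)=f(ax+b)$ for some $a\neq0$ and $b$. Relations of this kind are also treated in \cite{DS}; we give a direct argument. Differentiating $k-3$ times shows that the root sets of $P_{n-k+3,3}$ and $P_{m-k+3,3}$ are affinely equivalent. For $N\geq4$, the substitution $x=(z-1)/(N-2)$ turns $P_{N,3}$ into a multiple of
\[
z^3+3pz+2q,\qquad p=\frac{N-3}{N-1},\qquad q=\frac{(N-3)(N-4)}{N(N-1)}.
\]
The quantity
\[
\frac{q^2}{p^3}=\frac{(N-4)^2(N-1)}{N^2(N-3)}
\]
is an affine invariant of the root set. It is strictly increasing for $N\geq4$, because for $N>4$ its logarithmic derivative is
\[
\frac{8}{N(N-4)}-\frac{2}{(N-1)(N-3)}>0.
\]
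Hence $n=m$, which is again excluded.

\smallskip
(iii) \emph{Suppose that $l=2$.} The equation can be written as
\[
f(x)-c=\binom m2\Bigl(y+\frac1{m-1}\Bigr)^2,
\qquad c=\frac{m-2}{2m-2}\in\Bigl[\frac14,\frac12\Bigr).
\]
By Siegel's theorem on hyperelliptic equations \cite{Siegel}, it has only finitely many integer solutions if $f-c$ has at least three simple roots. For $k\geq7$, this condition follows from $\nu(f)\leq2$. For $3\leq k\leq6$, we show that $f-c$ is separable.

If $n\geq k+2$, then $f'=nP_{n-1,k-1}$ is irreducible over $\Q$, since $P_{N,j}$ is irreducible for $j\leq6$ and $N\geq j+2$ by \cite{DS}. A multiple root of $f-c$ would then make all $k-1$ critical points double roots of $f-c$. This is impossible, as $2(k-1)>k$.

If $n=k+1$, the critical points are $1/(\zeta-1)$, where $\zeta^k=1$ and $\zeta\neq1$. The critical values are $(\zeta-1)^{-k}$. They are purely imaginary for odd $k$. For $k=4$ they are $-1/4$ and $1/16$, and for $k=6$ they are $1$, $-1/27$ and $1/64$. None of them equals $c$, and the proof is complete.
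\end{proof}

\section{Classical families and a question on critical values}\label{sec:families}

\subsection*{Classical families}

Admissibility and decomposability can be read off from the differential equation, as the following examples show. We refer to \cite[Chapters IV and V]{Szego} for the Jacobi and Laguerre polynomials.

\subsubsection*{Jacobi polynomials}

Let $\alpha,\beta\in\C$ be such that none of $\alpha$, $\beta$, $d+\alpha+\beta$ belongs to $\{-1,\dots,-d\}$. Then $f=P_d^{(\alpha,\beta)}$ has degree $d$, does not vanish at $\pm1$, and satisfies
\[
(1-x^2)f''+\bigl(\beta-\alpha-(\alpha+\beta+2)x\bigr)f'+d(d+\alpha+\beta+1)f=0.
\]
Hence $f$ is separable, and $\delta=2\bigl((\alpha+\beta+1)x+\alpha-\beta\bigr)$. Assume that $(\alpha,\beta)\neq(-\frac12,-\frac12)$. Then $f$ is admissible. By Corollary~\ref{cor:admissible}, it is decomposable if and only if $\alpha=\beta$ and $d\geq4$ is even.

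\subsubsection*{Laguerre and Bessel polynomials}

The Laguerre polynomial $L_d^{(\alpha)}$, with $\alpha\notin\{-1,\dots,-d\}$, and the Bessel polynomial of degree $d$ satisfy, respectively,
\[
xf''+(\alpha+1-x)f'+df=0,\qquad
x^2f''+2(x+1)f'-d(d+1)f=0.
\]
Neither polynomial vanishes at $0$, so both are admissible. Neither equation has the symmetry required in Corollary~\ref{cor:admissible}, so both are indecomposable. Thus, for $d\geq25$ and algebraic $\alpha$, Theorem~\ref{thm:arbitrary}(b) applies with $f_0=f$. The choice $\alpha=-d-1$ gives, up to sign, the truncated exponential series.

\subsection*{A question on critical values}

Let $\nu_{\max}(d)$ be the largest value of $\nu(f)$ over all admissible polynomials of degree $d\geq3$. Proposition~\ref{prop:critical} gives
\[
\nu_{\max}(d)\leq\frac{2d+2}{5},
\]
and the thresholds $15$ and $25$ in Theorem~\ref{thm:arbitrary} come from this estimate. The Legendre polynomials show that $\nu_{\max}(d)\geq2$ for even $d\geq4$, while the truncated binomial polynomials never give more than $2$.

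\medskip
\noindent\textbf{Question.} Is $\nu_{\max}(d)$ bounded independently of $d$?

\end{document}
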